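\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{sectsty}
\allsectionsfont{\mdseries\scshape\centering}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{claim}{Claim}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\title{The Minimum Perfect Matching in Every Pseudo-dimension,
by Gradient Descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When the edges of $K_{n,n}$ or $K_{2n}$ have i.i.d.\ costs of
pseudo-dimension $q$, the rescaled minimum cost of a perfect matching
converges in probability. W\"astlund proved this for $q\ge1$ and Larsson for
$0<q<1$, in both cases by showing that a recursion on an infinite random tree
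has only one solution. We give a short proof for all $q>0$ that uses neither
the recursion nor any uniqueness theorem. A bounded number of steps of
gradient descent on a dual linear program approximates the optimum, and these
steps see only bounded neighbourhoods.
\end{abstract}

\noindent\textbf{\textit{Keywords---}} {\small matching, mean field,
pseudo-dimension, duality, local algorithm}

\section{Introduction}

Assign a non-negative cost to every edge of a graph $G$, and let $M(G)$ be the
least total cost of a perfect matching. For $K_{n,n}$ with independent
$\exp(1)$ costs, this is the random assignment problem. Walkup \cite{walkup}
showed that the expected optimum stays bounded as $n$ grows, and M\'ezard and
Parisi \cite{mp} predicted that it tends to $\pi^2/6$. Aldous first proved
that there is a limit \cite{aldous92} and then confirmed its value
\cite{aldous01}.

The prediction in \cite{mp} concerns a whole family of cost distributions. A
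probability measure $\nu$ on $[0,\infty)$ has \emph{pseudo-dimension} $q$ if
$\nu([0,x])\sim cx^q$ as $x\to0$, for some $c\in(0,\infty)$. Write $G[\nu]$
for the graph $G$ with independent edge costs drawn from $\nu$. The following
theorem is due to W\"astlund \cite{wastlund} for $q\ge1$ and to Larsson
\cite{larsson} for $0<q<1$.

\begin{thm}\label{main}
For each $q>0$ there is a constant $\beta(q)\in(0,\infty)$ with the following
property. If $\nu$ is a probability measure on $[0,\infty)$ and
$x^{-q}\nu([0,x])\to c\in(0,\infty)$ as $x\to0$, then
\[
\frac{c^{1/q}M(K_{n,n}[\nu])}{n^{1-1/q}}\to\beta(q)
\quad\text{and}\quad
\frac{c^{1/q}M(K_{2n}[\nu])}{(2n)^{1-1/q}}\to\frac12\beta(q)
\]
in probability as $n\to\infty$.\footnote{In the arXiv version of
\cite{larsson}, the factor $c^{1/q}$ appears in the denominator. This is a
misprint: multiplying all costs by $a$ turns $M$ into $aM$ and $c$ into
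$a^{-q}c$.}
\end{thm}

The heart of both proofs is that a certain recursion on a Galton--Watson tree
has a unique solution. Salez \cite{salez} found a short analytic proof of this
for $q>1$, and Kang and Liu \cite{kangliu} recently gave a short proof for a
wide class of weight distributions and trees. Enriquez, Liu, M\'enard and
Perchet \cite{elmp} had earlier obtained local convergence of optimal
matchings in sparse graphs by extending Aldous's method. Shkrob \cite{shkrob}
reaches the bipartite case of Theorem~\ref{main} through a corresponding
recursion at positive temperature.

We show that Theorem~\ref{main} needs no such recursion. Our proof treats all
$q>0$ and both graphs at once, and quotes only two textbook results:
Egerv\'ary's duality theorem and the Efron--Stein inequality. It does not
address the separate questions of whether the recursion has a unique solution
and how $\beta(q)$ is expressed through it.

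\section{Notation and definitions}

The number $q>0$ is fixed throughout. Graphs are finite and simple, logarithms
are natural unless a base is shown, and $x_+:=\max(x,0)$. An event holds
\emph{w.h.p.} if its probability tends to $1$. A matching is a set of disjoint
edges, not necessarily perfect, and the vertices it misses are \emph{free}.

For an edge-weighted graph $\Gamma$, let $W(\Gamma)$ be the largest weight of
a matching, and let $\tau(\Gamma)$ be the largest number of vertex-disjoint
cycles. The \emph{ball} $B_k(\Gamma,u)$ is the weighted graph, rooted at $u$,
formed by the edges that have an endpoint at distance less than $k$ from $u$.
Balls are considered up to isomorphism.

We use the two quoted results in the following forms.
\begin{description}
\item[Egerv\'ary's theorem] (see \cite[Theorem 17.1]{schrijver}). For every
non-negative square matrix $(w_{uv})$ there are a permutation $\pi$ and
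non-negative vectors $a,b$ such that $a_u+b_v\ge w_{uv}$ for all $u,v$, with
equality when $v=\pi(u)$.
\item[The Efron--Stein inequality] (see \cite[Theorem 3.1]{blm}). Let $Z$ be
a square-integrable function of finitely many independent variables, and let
$Z^{(i)}$ be its value after the $i$th variable is resampled. Then
$\Var Z\le\frac12\sum_i\E(Z-Z^{(i)})^2$.
\end{description}

\section{Proof strategy}

We work with one convenient cost distribution, and return to a general $\nu$
in Section~\ref{sec:end}. Let $G$ be a $d$-regular graph on $2n$ vertices. The
cases we need are $K_{n,n}$, with $d=n$, and $K_{2n}$, with $d=2n-1$. Let the
$\xi_e$ be independent $\exp(1)$ variables, and give the edge $e$ the cost
\[
\ell_e:=(d\xi_e)^{1/q}.
\]
On this scale a vertex meets about $x^q$ edges of cost less than $x$, on
average.

\subsection{Relaxed matchings}

As in \cite{wastlund}, we allow free vertices at a charge of $\lambda/2$ each.
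The \emph{$\lambda$-relaxed} optimum is
\[
M_\lambda(G):=\min_H\Big(\sum_{e\in H}\ell_e+\lambda(n-|H|)\Big),
\]
where $H$ ranges over all matchings. Theorem~\ref{main} will follow from two
propositions. The first says that the relaxed optimum converges.

\begin{prop}\label{relaxed}
For each $\lambda>0$ there is a constant $\beta_\lambda>0$, depending only on
$\lambda$ and $q$, such that $M_\lambda(G)/n\to\beta_\lambda$ in probability
along every sequence of regular graphs $G$ with $d\to\infty$.
\end{prop}

The second says that a nearly perfect matching is cheap to complete. For
$x\ge0$ put
\[
\Psi(x):=3\cdot16^{1/q}\int_0^{\min(x,1)}\big(\log(e/t)\big)^{1+1/q}\,dt .
\]
This function is finite, continuous and non-decreasing, and $\Psi(0)=0$.

\begin{prop}\label{completion}
Give the edges of $K_{n,n}$ independent $\exp(1)$ labels $\zeta_e$. Then
w.h.p., for every matching $H$ there is a set of edges $F$ such that $H\cup F$
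contains a perfect matching,
\[
\sum_{e\in F}(2n\zeta_e)^{1/q}\le n\,\Psi\Big(\frac{n-|H|}{n}\Big),
\quad\text{and}\quad
\zeta_e\le\frac{8\log(en)}{n}\ \text{ for all }e\in F.
\]
\end{prop}

Completing a relaxed matching by short augmenting paths, in a reserve of
independent edges, is W\"astlund's idea \cite[Section 3]{wastlund}; see also
\cite{friezesorkin} for such paths. Our version of this step needs only a
single union bound. The real departure from earlier work is in the proof of
Proposition~\ref{relaxed}.

\subsection{Earlier strategy for Proposition \ref{relaxed}}

The change in $M_\lambda$ caused by deleting a vertex obeys a recursion, which
W\"astlund interprets as a two-player game. Iterating it gives upper and lower
bounds, and these converge to two extremal solutions on an infinite tree. One
then has to prove that the two solutions agree, deduce the probability that an
edge of given cost is used, and sum over the edges. The papers
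\cite{wastlund,larsson} prove the agreement by analysing the game. The papers
\cite{salez,kangliu} shorten this one step by means of an identity satisfied
by the laws of the two solutions.

\subsection{Revised strategy}

We approximate the value of the optimum directly, without asking which edges
attain it. Up to a small error caused by cycles, that value is determined by
the minimum of a convex function of prices on the vertices. With $k$ steps,
gradient descent finds this minimum to within $O(n/\sqrt k)$, and the price it
gives to a vertex depends only on the ball of radius $k$ around that vertex.
So $M_\lambda/n$ is close to an average of a fixed function over balls, and
the mean of such an average converges. Both approximations are deterministic
and make no use of the distribution of the costs.

The ingredients have precedents. Lemma~\ref{duality} is the familiar rounding
of a half-integral matching \cite{balinski}, and Lemma~\ref{descent} is the
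standard estimate for the projected subgradient method
\cite[Section 3.1]{bubeck}. That packing programs and maximum matchings in
graphs of bounded degree can be approximated locally is known from distributed
and sublinear algorithms \cite{kmw,nguyenonak}; see \cite{eleklippner,bls} for
the convergence of the unweighted matching number. Aldous's existence proof
for $q=1$ \cite{aldous92} also passes through fractional matchings, which he
constructs from an infinite limit object.

\section{Proof of main theorem}

\subsection{Prices on the vertices}

In this subsection $\Gamma=(V,E)$ is any graph with edge weights
$w_{uv}\in[0,\lambda]$. For a vector of prices $y\in[0,\lambda]^V$, define
\[
D(y):=\sum_{u\in V}y_u+\sum_{uv\in E}(w_{uv}-y_u-y_v)_+ .
\]

\begin{lemma}\label{duality}
$W(\Gamma)\le\min D\le W(\Gamma)+\lambda\tau(\Gamma)/2$.
\end{lemma}

\begin{proof}
For the first inequality, sum $w_{uv}\le y_u+y_v+(w_{uv}-y_u-y_v)_+$ over the
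edges of a matching.

For the second, set $w_{uv}:=0$ when $uv\notin E$, and apply Egerv\'ary's
theorem to the symmetric matrix $(w_{uv})_{u,v\in V}$. Since
$a_u+b_{\pi(u)}=w_{u\pi(u)}\le\lambda$, the vector $y:=(a+b)/2$ lies in
$[0,\lambda]^V$. By symmetry $y_u+y_v\ge w_{uv}$ for all $u,v$, so
\[
2D(y)=\sum_u(a_u+b_u)=\sum_uw_{u\pi(u)}.
\]
The arcs $u\to\pi(u)$ that run along edges of $\Gamma$ form vertex-disjoint
directed paths and cycles, where a cycle of length two uses one edge twice. At
most $\tau(\Gamma)$ of the cycles are odd. Delete one arc from each odd cycle,
and colour the remaining arcs alternately in two colours. Each colour class is
a matching, so $2D(y)\le2W(\Gamma)+\lambda\tau(\Gamma)$.
\end{proof}

Now fix an integer $k\ge1$, and adjust the prices as follows, starting from
$y^0:=0$. Given $y^t$, let $E_t$ be the set of edges $uv$ with
$y^t_u+y^t_v<w_{uv}$, and put
\begin{align*}
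g^t_u&:=1-\#\{e\in E_t:u\in e\},\\
y^{t+1}_u&:=\text{the point of $[0,\lambda]$ nearest to }y^t_u-g^t_u/\sqrt k .
\end{align*}

\begin{lemma}\label{descent}
$\displaystyle 0\le\frac1k\sum_{t=0}^{k-1}D(y^t)-\min D
\le\frac1{2\sqrt k}\sum_{u\in V}\big(\lambda^2+1+\deg(u)^2\big)$.
\end{lemma}

\begin{proof}
Only the upper bound needs proof. Let $z$ minimize $D$. The affine function
$y\mapsto\sum_uy_u+\sum_{uv\in E_t}(w_{uv}-y_u-y_v)$ has gradient $g^t$, never
exceeds $D$, and equals $D$ at $y^t$. Hence
$\langle g^t,y^t-z\rangle\ge D(y^t)-D(z)$. Moving a coordinate to the nearest
point of $[0,\lambda]$ does not increase its distance from $z_u$, so in the
Euclidean norm
\[
\|y^{t+1}-z\|^2\le\|y^t-z\|^2-\frac2{\sqrt k}\big(D(y^t)-D(z)\big)
+\frac1k\|g^t\|^2 .
\]
Sum over $0\le t<k$, use $\|y^0-z\|^2\le\lambda^2|V|$ and
$(g^t_u)^2\le1+\deg(u)^2$, and divide by $2\sqrt k$.
\end{proof}

The average in Lemma~\ref{descent} equals $\sum_u\phi_k(\Gamma,u)$, where
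\[
\phi_k(\Gamma,u):=\frac1k\sum_{t=0}^{k-1}
\Big(y^t_u+\frac12\sum_{v:\,uv\in E}(w_{uv}-y^t_u-y^t_v)_+\Big).
\]
By induction on $t$, the price $y^t_u$ is determined by $B_t(\Gamma,u)$.
Therefore $\phi_k(\Gamma,u)$ is a measurable function of $B_k(\Gamma,u)$
alone, and $0\le\phi_k(\Gamma,u)\le\lambda(1+\deg u)$. The two lemmas together
give
\begin{equation}\label{local}
\Big|W(\Gamma)-\sum_{u\in V}\phi_k(\Gamma,u)\Big|
\le\frac\lambda2\tau(\Gamma)
+\frac1{2\sqrt k}\sum_{u\in V}\big(\lambda^2+1+\deg(u)^2\big).
\end{equation}

\subsection{The relaxed optimum converges}

From now on, $\Gamma$ is the spanning subgraph of $G$ formed by the edges with
$\ell_e<\lambda$, weighted by $w_e:=\lambda-\ell_e$. Then
\[
M_\lambda(G)=\lambda n-W(\Gamma).
\]
Each edge of $G$ lies in $\Gamma$ independently, with probability
$p:=1-e^{-\lambda^q/d}\le\lambda^q/d$. In particular, the degrees in $\Gamma$
satisfy $\E\deg(u)^2\le\lambda^q+\lambda^{2q}$.

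Let $T_k$ consist of the root $o$ and the next $k$ generations of a
Galton--Watson tree whose offspring law is Poisson with mean $\lambda^q$. Give
its edges independent weights distributed as $\lambda-\lambda U^{1/q}$, with
$U$ uniform on $[0,1]$. The next lemma is standard (compare
\cite[Proposition 2.2]{wastlund}), and we leave its proof until the end.

\begin{lemma}\label{balls}
For fixed $k$, the law of $B_k(\Gamma,u)$ tends to that of $T_k$ in total
variation as $d\to\infty$, uniformly in $G$ and $u$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{relaxed}]
Fix $k$ and let $\gamma_k:=\E\phi_k(T_k,o)$. The variables $\phi_k(\Gamma,u)$
are bounded in $L^2$, so Lemma~\ref{balls} gives
$\E\phi_k(\Gamma,u)\to\gamma_k$ uniformly in $u$. In a family of disjoint
cycles, at most $2n/k$ are longer than $k$, and each of the others lies in the
ball of radius $k$ around any of its vertices. As $T_k$ has no cycles,
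Lemma~\ref{balls} also gives $\E\tau(\Gamma)\le2n/k+o(n)$. Taking expectations
in \eqref{local}, we get
\[
\limsup_{d\to\infty}\Big|\frac{\E W(\Gamma)}{2n}-\gamma_k\Big|
\le\frac{C}{\sqrt k},
\]
where $C$ depends only on $\lambda$ and $q$. Since this holds for every $k$,
the sequence $(\gamma_k)$ is Cauchy, and $\E W(\Gamma)/(2n)$ tends to its
limit $\gamma$. That limit does not depend on the graphs $G$.

Resampling one of the $nd$ edge costs changes $W(\Gamma)$ by at most
$\lambda$, and does not change it at all unless the old or the new cost is
below $\lambda$. By the Efron--Stein inequality,
$\Var W(\Gamma)\le nd\,p\lambda^2\le\lambda^{q+2}n$. Hence
$M_\lambda(G)/n\to\beta_\lambda:=\lambda-2\gamma$ in probability and in mean.
Finally, a vertex is isolated in $\Gamma$ with probability $e^{-\lambda^q}$,
and each such vertex contributes $\lambda/2$ to $M_\lambda(G)$. So
$\beta_\lambda\ge\lambda e^{-\lambda^q}>0$.
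\end{proof}

\subsection{Completing a matching}

\begin{proof}[Proof of Proposition \ref{completion}]
For $1\le m\le n$ let $L_m:=\log(en/m)$, and call an edge \emph{$m$-cheap} if
its label is at most $8L_m/n$. An $m$-cheap edge is $s$-cheap for every
$s\le m$.

\begin{claim}
W.h.p., for all $m\ge1$, every set $S$ of $m$ vertices on one side is joined
by $m$-cheap edges to more than $\min(2m,n/2)$ vertices.
\end{claim}

If this fails for $S$, then all $m$-cheap edges from $S$ end in some set $S'$
of exactly $\min(2m,\lfloor n/2\rfloor)$ vertices on the other side. For given
$S$ and $S'$ this forbids at least $mn/2$ edges from being $m$-cheap, which
has probability at most $e^{-4mL_m}$. For every $j$ we have
$\binom nj(m/n)^j\le(1+m/n)^n\le e^m$, so there are at most
\[
2\cdot e^m(n/m)^m\cdot e^m(n/m)^{2m}\le2e^{3mL_m}
\]
pairs $(S,S')$. The claim thus fails with probability at most
$2\sum_{m=1}^n(m/(en))^m$. This tends to $0$ by dominated convergence, since
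the $m$th term is at most $e^{-m}$.

Assume the property in the claim, and let $H$ be a matching with $n-s$ edges,
where $s\ge1$. Form a directed graph with an arc from left to right along each
$s$-cheap edge, and an arc from right to left along each edge of $H$. Put
$r:=\lfloor\log_2(n/s)\rfloor$. We show that some directed walk of length at
most $4r+1$ leads from a free left vertex to a free right vertex.

Suppose not. Let $S_j$ be the set of left vertices that can be reached from a
free left vertex in at most $2j$ steps, so that $|S_j|\ge|S_0|=s$. For $j<r$,
all out-neighbours of $S_j$ are matched, and their partners lie in $S_{j+1}$.
The claim gives $|S_{j+1}|>\min(2|S_j|,n/2)$. As $2^rs>n/2$, it follows that
$|S_r|>n/2$, and so $S_r$ has more than $n/2$ out-neighbours. The same
argument, run backwards from the right, shows that more than $n/2$ right
vertices can reach a free right vertex in at most $2r$ steps. One of them is
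an out-neighbour of $S_r$, a contradiction.

A shortest such walk is an augmenting path for $H$. Switching along it
enlarges $H$ by one, and brings in at most $2r+1\le3L_s$ edges, all $s$-cheap.
Repeat this until the matching is perfect, and let $F$ consist of all the
edges brought in. They are all $1$-cheap, and
\[
\sum_{e\in F}(2n\zeta_e)^{1/q}\le\sum_{m=1}^s3L_m(16L_m)^{1/q}\le n\Psi(s/n),
\]
because the integrand in the definition of $\Psi$ is decreasing.
\end{proof}

\subsection{From relaxed to perfect matchings}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{main}]
Let $G$ be $K_{n,n}$ or $K_{2n}$, and let $\beta:=\sup_\lambda\beta_\lambda>0$.
Since $d=n$ in the first case and $d=2n-1$ in the second, it suffices to show
that $\beta$ is finite and that
\[
X_n:=(cd)^{1/q}M(G[\nu])/n\to\beta\quad\text{in probability.}
\]

The function $Q(t):=\inf\{x\ge0:\nu([0,x])\ge1-e^{-t}\}$ is non-decreasing,
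and $Q(t)\sim(t/c)^{1/q}$ as $t\to0$. The variables $Q(\xi_e)$ have law $\nu$,
so we may take them as the costs of $G[\nu]$. Then $nX_n$ is the minimum cost
of a perfect matching for the costs $\tilde\ell_e:=(cd)^{1/q}Q(\xi_e)$, and
\begin{equation}\label{compare}
\tilde\ell_e=(1+o(1))\,\ell_e
\quad\text{uniformly over the edges with }\xi_e\le n^{-1/2}.
\end{equation}

\emph{Lower bound.} Fix $\lambda$. The edges not covered by \eqref{compare}
have $\tilde\ell_e\ge(cd)^{1/q}Q(n^{-1/2})\to\infty$, so
$\tilde\ell_e\ge(1-o(1))\min(\ell_e,\lambda)$ uniformly over all edges. The
sum of $\min(\ell_e,\lambda)$ over a perfect matching is at least
$M_\lambda(G)$, as one sees by discarding its edges with $\ell_e>\lambda$. By
Proposition~\ref{relaxed}, for every $\delta>0$,
\begin{equation}\label{lower}
X_n\ge\beta_\lambda-\delta\quad\text{w.h.p.}
\end{equation}

\emph{Upper bound.} Fix $\lambda>0$ and $0<\eps<1$. We may generate the
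$\exp(1)$ variables $\xi_e$ as
\[
\xi_e=\min\Big(\frac{\xi'_e}{1-\eps},\frac{\zeta_e}{\eps}\Big),
\]
where all the $\xi'_e$ and $\zeta_e$ are independent and $\exp(1)$. Let
$M'_\lambda$ be the relaxed optimum for the costs $\ell'_e:=(d\xi'_e)^{1/q}$,
and let $H$ be a matching that attains it. Every edge of $H$ has
$\ell'_e\le\lambda$, and $n-|H|\le M'_\lambda/\lambda$.

Without looking at the $\zeta_e$, choose a copy of $K_{n,n}$ in $G$ that
contains $H$. (In $K_{2n}$, put the two ends of each edge of $H$ on opposite
sides and divide the free vertices equally.) Conditionally on the $\xi'_e$,
Proposition~\ref{completion} applies to this copy, and w.h.p.\ provides a set
$F$ such that $H\cup F$ contains a perfect matching. All edges of $H\cup F$
have $\xi_e=O(\log n/n)$, so \eqref{compare} applies to them. Moreover
$\ell_e\le(1-\eps)^{-1/q}\ell'_e$ on $H$ and
$\ell_e\le\eps^{-1/q}(2n\zeta_e)^{1/q}$ on $F$. Thus w.h.p.
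\[
X_n\le(1+o(1))\Big((1-\eps)^{-1/q}\frac{M'_\lambda}n
+\eps^{-1/q}\Psi\Big(\frac{M'_\lambda}{\lambda n}\Big)\Big).
\]
By Proposition~\ref{relaxed} and the continuity of $\Psi$, for every
$\delta>0$,
\begin{equation}\label{upper}
X_n\le(1-\eps)^{-1/q}\beta_\lambda+\eps^{-1/q}\Psi(\beta_\lambda/\lambda)+\delta
\quad\text{w.h.p.}
\end{equation}

Comparing \eqref{lower} for arbitrary $\lambda$ with \eqref{upper} for
$\lambda=1$ and $\eps=1/2$ shows that $\beta<\infty$. The bound in
\eqref{upper} is then at most
$(1-\eps)^{-1/q}\beta+\eps^{-1/q}\Psi(\beta/\lambda)+\delta$, which is below
$\beta+2\delta$ if we first take $\eps$ small and then $\lambda$ large.
Together with \eqref{lower}, this gives $X_n\to\beta$ in probability.
\end{proof}

It remains to supply the proof that we postponed.

\begin{proof}[Proof of Lemma \ref{balls}]
We have $dp\to\lambda^q$. Given that $e$ lies in $\Gamma$, the variable
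$(\ell_e/\lambda)^q$ has a density on $[0,1]$ proportional to
$e^{-\lambda^qx/d}$. So the law of $w_e$ tends to that of
$\lambda-\lambda U^{1/q}$ in total variation.

Fix $K$. Reveal $B_k(\Gamma,u)$ by breadth-first search, processing one at a
time the vertices at distance less than $k$ from $u$, and stop if more than
$K$ vertices have been found. When $v$ is processed, between $d-K$ and $d$
edges of $G$ lead from $v$ to vertices not yet found, and none of these edges
has been examined. Given the past, the number of them that lie in $\Gamma$ is
therefore binomial, and within $o(1)$ in total variation of a Poisson variable
with mean $\lambda^q$. At most $K$ unexamined edges lead from $v$ to vertices
already found, and with probability at least $1-Kp$ none of them lies in
$\Gamma$.

At most $K$ vertices are processed. Hence we can couple $B_k(\Gamma,u)$ with
$T_k$ so that they agree, weights included, except with probability at most
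$o(1)+\mathbb P(T_k\text{ has more than }K\text{ vertices})$. The $o(1)$ term
does not depend on $G$ or $u$. Since $T_k$ is almost surely finite, letting
$K\to\infty$ finishes the proof.
\end{proof}

\end{document}
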